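\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Vbal}{V_{\mathrm{SBM}}}

\begin{document}

\title[Antiferromagnetic minimizers]{Antiferromagnetic minimizers for the
sparse triangle lower tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Li solved the graphon problem that governs the lower tail of
triangle counts in sparse random graphs. The minimizer is constant when the
target $r$ exceeds $r_*=0.2096\ldots$, and has two equal blocks when $r<r_*$.
Their proof has three computer assisted inputs. We give a short argument by
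hand that removes two of them, but not the third. It proves their theorem for
$r\le1/16$ and for $r>1/4$, and shows that the whole theorem is equivalent to
the statement that minimizers at the single target $r_*$ have constant degree.
We do not prove that statement, so the range $1/16<r\le1/4$ remains
conditional. The argument also gives a short proof of a computer assisted
theorem of Kwan and Pham. Its main step is a sharp inequality between entropy
and triangle density for kernels with one positive eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lower tail and its variational problem}

Fix $r\in(0,1)$, let $n^{-1/2}\ll p\ll1$, and consider the event that $G(n,p)$
has at most $r^3$ times its expected number of triangles. Put
$h(u)=u\log u-u+1$. For a \emph{graphon} $U$, that is, a symmetric measurable
function $[0,1]^2\to[0,1]$, let
\[
F(U)=\iint h(U),\qquad t(U)=\iiint U(x,y)U(y,z)U(x,z),
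\]
and let
\[
V(r)=\min\{F(U):t(U)\le r^3\}.
\]
We call the optimal graphons \emph{minimizers at the target $r$}. By work of
Kozma and Samotij~\cite{KS23} and Chin~\cite{Chi26}, the event has probability
$\exp(-(1+o(1))n^2pV(r)/2)$, and the conditioned graph is typically close to a
minimizer after division by $p$.

Let $B_{a,b}$ equal $a$ on $[0,\frac12)^2\cup[\frac12,1]^2$ and $b$ elsewhere.
A \emph{relabeling} of $B_{a,b}$ is obtained by using any other partition of
$[0,1]$ into two sets of measure $\frac12$. Let $\Vbal(r)$ be the value of the
problem restricted to the graphons $B_{a,b}$, and put
$r_*=\sup\{r:\Vbal(r)<h(r)\}$. For $r\le r_*$, the restricted problem has
exactly one nonconstant solution $B_r=B_{a_r,b_r}$ (Lemma~\ref{lem:blocks}).
Zhao~\cite{Zha17} found $r_*=0.209\ldots$ and conjectured that the constant
graphon is optimal exactly when $r\ge r_*$. This was recently confirmed in the
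following strong form.

\begin{theorem}[Huang and Li~{\cite[Theorem~1.3]{HL26}}]\label{thm:HL}
Up to relabeling and null sets, the only minimizer at $r$ is the constant $r$
when $r>r_*$, and is $B_r$ when $r<r_*$. At $r=r_*$ the minimizers are exactly
these two graphons.
\end{theorem}

The proof in~\cite{HL26} rests on three computations in interval arithmetic:
twelve certificates at $r_*$, a one parameter family of certificates below
$r_*$, and the solution of a penalized problem by Kwan and Pham~\cite{KP26}.

\subsection{Main results}

Our aim was a short proof of Theorem~\ref{thm:HL} without these computations.
\textbf{We fall short of that aim.} What we prove unconditionally is the
following.

\begin{theorem}\label{thm:ends}
The conclusion of Theorem~\ref{thm:HL} holds for $r\le1/16$ and for $r>1/4$.
\end{theorem}

For the remaining targets we obtain a reduction to a single one.

\begin{theorem}\label{thm:reduce}
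\begin{enumerate}[label=(\alph*)]
\item If $r_1\le r_*$ and $V(r_1)=\Vbal(r_1)$, then for every $r<r_1$ the
minimizers are exactly the relabelings of $B_r$.
\item If $V(r_2)=h(r_2)$, then for every $r>r_2$ the constant $r$ is the only
minimizer.
\item At any target, a minimizer whose degree function
$x\mapsto\int U(x,y)\dd y$ is constant is one of the graphons listed in
Theorem~\ref{thm:HL}.
\end{enumerate}
\end{theorem}

Taking $r_1=r_2=r_*$, we see that Theorem~\ref{thm:HL} is equivalent to the
statement that every minimizer at $r_*$ has constant degree. The only proof of
that statement known to us is the computation in~\cite[Section~4]{HL26}. Given
that computation, Theorem~\ref{thm:reduce} replaces Sections~5 to~7
of~\cite{HL26}, including the other two computer assisted inputs. Part~(b) is
known~\cite{Chi26,HL26} and is included for completeness.

The method also recovers~\cite[Theorem~1.6]{KP26}, with a description of all
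minimizers.

\begin{theorem}\label{thm:KP}
For every $\gamma>0$, each graphon that minimizes $F+\gamma t$ is a relabeling
of some $B_{a,b}$ with $a\le b$.
\end{theorem}

\subsection{Related work}

\noindent\textbf{Reweighting the vertices.} Second order conditions in the
vertex weights go back to Motzkin and Straus~\cite{MS65}. Huang and
Li~\cite[Section~6]{HL26} used one to show that a minimizer of $F+\gamma t$ is
negative semidefinite on functions of mean zero. They then applied a trace
bound and perturbative estimates for small targets. Our Lemma~\ref{lem:second}
extends their observation, and we use a similar trace bound. Scaling a graphon
to change the target is due to Zhao~\cite{Zha17}.

\medskip
\noindent\textbf{Entropy and triangles.} Radin and Sadun~\cite{RS15} bounded
the cubic part of the triangle density by an $L^2$ norm. At edge density
$\frac12$, the symmetry of the binary entropy makes this bound sharp. The
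function $h$ has no such symmetry, and we make up for this with a reflection
and the Schur product theorem. We have not seen that step elsewhere.
Lemma~\ref{lem:wells} is a simpler relative of the two variable analysis
in~\cite[Section~5.1]{HL26}, whose proof we follow. Its limiting case
$\sigma=1$ is close to the mixture bound in the entropic proof of Tur\'an's
theorem by Chao and Yu~\cite{CY24}.

\medskip
\noindent\textbf{Antiferromagnetic kernels.} This is the usual name for
nonnegative kernels with at most one positive eigenvalue. They appear in
inequalities for homomorphism counts; see~\cite{SSSZ20,LOS25}.

\subsection{Overview of the proof}

\begin{itemize}
\item \textbf{Two block graphons (Sections~\ref{sec:prelim}
and~\ref{sec:blocks}).} After scaling, a kernel enters the problem only
through its normalized entropy $D$ and its normalized triangle density $\tau$.
We solve the problem along the curve traced by the graphons $B_{a,b}$.
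\item \textbf{The main inequality (Section~\ref{sec:af}).} No
antiferromagnetic kernel lies below this curve.
\item \textbf{The penalized problem (Section~\ref{sec:pen}).} Minimizers of
$F+\gamma t$ are antiferromagnetic. This stays true after we add a convex
function of the edge density, and the extra convexity makes every $B_r$ with
$r\le r_*$ locally optimal in its family.
\item \textbf{Conclusion (Section~\ref{sec:proofs}).} Local optimality gives
Theorem~\ref{thm:reduce}. Global optimality for two values of $\gamma$ gives
Theorem~\ref{thm:ends}.
\end{itemize}

\noindent\textbf{Computer assistance.} None is used. The numerical steps are
evaluations of elementary functions at a few stated points. No result
of~\cite{HL26} or~\cite{KP26} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{kernel} is a bounded symmetric measurable function on $[0,1]^2$, which
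we also regard as an operator on $L^2[0,1]$. Identities between kernels hold
almost everywhere. We write $(f\otimes f)(x,y)=f(x)f(y)$ and
\[
e(W)=\iint W,\qquad d_W(x)=\int W(x,y)\dd y,\qquad
C_W(x,y)=\int W(x,z)W(z,y)\dd z .
\]
Thus $t(W)=\iint WC_W=\tr W^3$.

We use two standard facts. First, the kernels with values in a fixed interval
$[0,B]$ form a compact space in the cut distance, on which $e$ and $t$ are
continuous~\cite{Lov12} and $F$ is lower semicontinuous (by Jensen's
inequality on fine partitions). Second, the pointwise product of positive
semidefinite kernels on a probability space is positive semidefinite. This is
the Schur product theorem.

\subsection{Scaling}

For a kernel $W\ge0$ with $m=e(W)>0$, put
\[
D(W)=\iint\frac Wm\log\frac Wm,\qquad \tau(W)=\frac{t(W)}{m^3},\qquad
\kappa(W)=\tau(W)^{1/3}.
\]
Positive multiples of $W$ have the same $D$ and $\tau$. Also $D\ge0$, with
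equality only for constants, and $F(W)=h(m)+mD(W)$. When $t(W)>0$, let
\[
J_r(W)=\frac{D(W)-\log\kappa(W)-1+\log r}{\kappa(W)} .
\]
If $t(W)=r^3$, then $m=r/\kappa(W)$, and so $F(W)=1+rJ_r(W)$.

\begin{lemma}\label{lem:scale}
\begin{enumerate}[label=(\alph*)]
\item The minimizers at $r$ are the kernels $W\ge0$ with $t(W)=r^3$ that
minimize $J_r$. The same holds within the family $B_{a,b}$.
\item If $\kappa(W)\ge1$, then $J_r(W)\ge J_r(1)$, with equality only for
constant $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W\ge0$ have $t(W)\le r^3$. Replace $W$ by $\min(W,1)$, and then move
it linearly towards the constant $1$ until $t=r^3$. This strictly lowers $F$
unless $W$ was already a graphon with $t(W)=r^3$. Both operations preserve the
form $B_{a,b}$.

(b) Scale so that $t(W)=r^3$. Then $m\le r$, so $F(W)=h(m)+mD(W)\ge h(r)$.
Equality forces $D(W)=0$.
\end{proof}

\section{Two block graphons}\label{sec:blocks}

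For $\sigma\in[0,1]$ let $S_\sigma=B_{1-\sigma,1+\sigma}$. Then
\[
e(S_\sigma)=1,\qquad \tau(S_\sigma)=1-\sigma^3,\qquad
D(S_\sigma)=\phi(\sigma):=\sum_{j\ge1}\frac{\sigma^{2j}}{2j(2j-1)} .
\]
Every $B_{a,b}$ with $a<b$ is a multiple of some $S_\sigma$. Those with
$a\ge b$ have $\kappa\ge1$, so Lemma~\ref{lem:scale}(b) covers them. For
$\sigma\in(0,1)$ we use the functions
\[
\xi=\phi'=\operatorname{artanh}\sigma,\quad \kappa=(1-\sigma^3)^{1/3},\quad
\theta=\frac{\xi}{\sigma^2},\quad \nu=\theta\kappa^3,\quad
\Lambda=\phi+\nu-\log\kappa .
\]
At $\sigma=0.96$ their values are
\begin{equation}\label{eq:values}
\xi=\log7,\quad \phi=0.5951\ldots,\quad \kappa=0.4866\ldots,\quad
\nu=0.2433\ldots,\quad \Lambda=1.5586\ldots.
\end{equation}

\begin{lemma}\label{lem:blocks}
For $r\le r_*$ the equation $\Lambda(\sigma)=-\log r$ has two roots. The
larger root $\sigma_r$ exceeds $0.96$ and is strictly decreasing in $r$. On
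$[0,1)$, the function $\sigma\mapsto J_r(S_\sigma)$ is minimized only at $0$
if $r>r_*$, only at $\sigma_r$ if $r<r_*$, and exactly at these two points if
$r=r_*$. Thus $B_r$ is the multiple of $S_{\sigma_r}$ with triangle density
$r^3$, and $0<a_r<r<b_r<1$.
\end{lemma}

\begin{proof}
Differentiation gives
$\frac{\mathrm d}{\mathrm d\sigma}J_r(S_\sigma)=\sigma^2\kappa^{-4}(\Lambda+\log r)$
and
\[
\Lambda'=-\frac1{\sigma^2}+\frac1{1+\sigma}+\frac{\sigma^2}{1-\sigma^3}
-2\sum_{j\ge0}\frac{\sigma^{2j}}{2j+3}.
\]
Let $y=1/(1-\sigma^3)\ge1$. Since $1/(1-\sigma^2)\le3y/2$ and $2y^2-3y\ge-1$,
\[
\Lambda''\ge\frac2{\sigma^3}-1+2\sigma y^2-\frac{2\sigma}{1-\sigma^2}
\ge\frac2{\sigma^3}-1-\sigma>0 .
\]
So $\Lambda$ is strictly convex, and it tends to infinity at both ends of
$(0,1)$. The only possible local minima of $J_r(S_\sigma)$ are therefore $0$
and the larger root of $\Lambda=-\log r$.

Next, $J_r(S_\sigma)-J_r(1)$ has the sign of $R(\sigma)+\log r$, where
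\[
R=\frac{\phi-\log\kappa}{1-\kappa}-1>0 .
\]
The function $R$ also tends to infinity at both ends. Hence
$r_*=\exp(-\min R)$, and the description of the minima follows.

At $\sigma=0.96$ we have $\Lambda'>0$ and $R=1.562\ldots>\Lambda$. So for the
target $r'=\exp(-\Lambda(0.96))$ the larger root is $0.96$, and it is worse
than $0$. This means that $r'>r_*$, and so $\sigma_r>0.96$ for $r\le r_*$.

Finally, $(a_r,b_r)=(r/\kappa)(1-\sigma,1+\sigma)$ at $\sigma=\sigma_r$. We
have $1-\sigma<\kappa<1$, and $\log(r/\kappa)=-\phi-\nu$. Also
$\log(1+\sigma)=\phi+(1-\sigma)\xi<\phi+\nu$. These give the last claim.
\end{proof}

\section{Antiferromagnetic kernels}\label{sec:af}

We call a kernel $W\ge0$ with $e(W)>0$ \emph{antiferromagnetic} if
\begin{equation}\label{eq:af}
\langle f,Wf\rangle\le\frac{\langle f,d_W\rangle^2}{e(W)}
\qquad\text{for all }f\in L^2[0,1].
\end{equation}
This is equivalent to $W$ having just one positive eigenvalue. Adding a
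constant to $f$ does not change the difference of the two sides. So it is
enough to check \eqref{eq:af} for bounded $f$ of mean zero.

\begin{theorem}\label{thm:af}
Let $W$ be antiferromagnetic and let $\sigma\in[0,1)$. If
$D(W)\le\phi(\sigma)$ and $\tau(W)\le1-\sigma^3$, then $W/e(W)$ is a
relabeling of $S_\sigma$.
\end{theorem}

We first show that two probability densities of small entropy must overlap.

\begin{lemma}\label{lem:wells}
Let $\sigma\in(0,1)$. Let $u,w$ be bounded probability densities on a
probability space, with $\int u\log u+\int w\log w\le2\phi(\sigma)$. Then
$\int uw\ge1-\sigma^2$. Equality forces $\{u,w\}=\{1-\sigma,1+\sigma\}$ almost
everywhere.
\end{lemma}

\begin{proof}
Let $a=1-\sigma$, $b=1+\sigma$ and $\beta=\xi/\sigma$. Then
$\log a+\beta b=\log b+\beta a$, and we call this number $\alpha$. It suffices
to show that
\[
q(u,w)=u\log u+w\log w+\beta uw-(\alpha+1)(u+w)
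\]
attains its minimum on $[0,\infty)^2$ exactly at $(a,b)$ and $(b,a)$. The
lemma then follows by integration, since $a\log a+b\log b=2\phi(\sigma)$.

The function $q$ tends to infinity at infinity, and its inward derivatives at
the boundary are $-\infty$. So a minimum point satisfies
$\log u+\beta w=\log w+\beta u=\alpha$. Suppose that $u<w$, and put
$y=\frac12\log(w/u)=\frac\beta2(w-u)$. Then $\beta u$ and $\beta w$ equal
$y\exp(\mp y)/\sinh y$, and
\[
\alpha+\log\beta=\log\frac y{\sinh y}+y\coth y .
\]
The right side tends to $1$ as $y\to0$ and has derivative $1/y-y/\sinh^2y>0$.
Hence $y$ is unique, and $(u,w)=(a,b)$. It also follows that
$\alpha+\log\beta>1$. A critical point with $u=w$ therefore has
$\log(\beta u)+\beta u>1$, so $\beta u>1$. The second derivative there in the
direction $(1,-1)$ is $2/u-2\beta<0$, so this point is not a minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:af}]
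We may assume that $e(W)=1$ and $\sigma>0$. Write $d=d_W$ and
\[
M=d\otimes d-W,\qquad \widetilde W=d\otimes d+M,\qquad A=\|d\|_2^2\ge1 .
\]
By \eqref{eq:af}, $M$ is positive semidefinite. Also $M1=0$, and
$M\le d\otimes d$ pointwise.

\medskip
\noindent\textbf{Step 1: reflection does not increase the entropy.} For
measurable sets $S$ and $T$, the Cauchy--Schwarz inequality for $M$ gives
\[
\Big|\int_{S\times T}M\Big|\le
\Big(\int_{S\times S}M\Big)^{1/2}\Big(\int_{T\times T}M\Big)^{1/2}
\le\int_Sd\int_Td .
\]
So $M=(d\otimes d)K$ with $|K|\le1$, and $\widetilde W\ge0$. The kernel $K$ is
positive semidefinite for the probability measure $d(x)\dd x$. Both $W$ and
$\widetilde W$ have degree function $d$, and hence
\begin{align*}
D(W)&=2\int d\log d+\iint(d\otimes d)\,h(1-K),\\
D(\widetilde W)&=2\int d\log d+\iint(d\otimes d)\,h(1+K).
\end{align*}
The series $h(1-s)=\sum_{j\ge2}s^j/(j(j-1))$ converges uniformly on $[-1,1]$.
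By the Schur product theorem, $\iint(d\otimes d)K^j\ge0$ for every pointwise
power $K^j$. Therefore $D(\widetilde W)\le D(W)\le\phi(\sigma)$.

Let $Ay_1,Ay_2,\dots$ be the positive eigenvalues of $M$, and let
$\rho=(\sum_jy_j^2)^{1/2}$. Lemma~\ref{lem:wells}, applied to $W$ and
$\widetilde W$ on $[0,1]^2$, gives
\begin{equation}\label{eq:overlap}
A^2(1-\rho^2)=\iint W\widetilde W\ge1-\sigma^2 .
\end{equation}

\noindent\textbf{Step 2: the triangle density.} Let $P$ be the projection onto
the step functions of a finite partition of $[0,1]$. Since $M\le d\otimes d$
pointwise, $\tr(PMP)\le\|Pd\|_2^2\le A$. Refining the partition gives
$\sum_jy_j\le1$. Thus, for each $j$,
\[
3y_j(1-y_j)=1-y_j^3-(1-y_j)^3\le1-\sum_iy_i^3 .
\]
Let $\varphi_j$ be orthonormal eigenfunctions for the eigenvalues $Ay_j$, and
put $q_j=\langle d,\varphi_j\rangle^2/A$. The $\varphi_j$ are orthogonal to
$1$, and $\langle d,1\rangle=1$. So Bessel's inequality gives
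$\sum_jq_j\le1-1/A$. Expanding $\tr(d\otimes d-M)^3$, we obtain
\begin{equation}\label{eq:triangles}
t(W)=A^3\Big(1-\sum_jy_j^3-3\sum_jq_jy_j(1-y_j)\Big)
\ge A^2\Big(1-\sum_jy_j^3\Big)\ge A^2(1-\rho^3).
\end{equation}

\noindent\textbf{Step 3: equality.} By \eqref{eq:overlap} we have $\rho<1$. By
\eqref{eq:triangles} and $t(W)\le1-\sigma^3$ we have $\rho\ge\sigma$. The
ratio $(1-s^3)/(1-s^2)$ is strictly increasing on $[0,1)$, so
\[
1-\sigma^3\ge t(W)\ge\frac{1-\rho^3}{1-\rho^2}\,A^2(1-\rho^2)
\ge\frac{1-\sigma^3}{1-\sigma^2}\,(1-\sigma^2).
\]
Equality holds throughout. Hence $\rho=\sigma$ and $A=1$, which gives $d=1$.
Also $\sum_jy_j^3=\rho^3$, which gives $M=\sigma\varphi_1\otimes\varphi_1$.
Equality in Lemma~\ref{lem:wells} gives $|M|=\sigma$. So $\varphi_1$ takes the
values $\pm1$, and it has mean zero.
\end{proof}

\section{The penalized problem}\label{sec:pen}

\subsection{The second variation}

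Fix $\gamma>0$ and $k\in[0,\frac12]$. For $W\ge0$ with $m=e(W)$, define
\[
\Psi(W)=\iint(W\log W-W)+k(m\log m-m)+\gamma t(W).
\]
For $k=0$ this is $F+\gamma t-1$. For $B>0$ and $\tau_1\in(0,\infty]$, let
$\mathcal K(B,\tau_1)$ be the set of kernels with $0\le W\le B$ and
$t(W)\le\tau_1e(W)^3$. The last condition is void when $\tau_1=\infty$. By
compactness, $\Psi$ attains its minimum on this set.

\begin{lemma}\label{lem:second}
Let $W$ minimize $\Psi$ on $\mathcal K(B,\tau_1)$. Suppose that $m=e(W)>0$,
$\tau(W)<\tau_1$ and $m^{-k}\le B$. Then $W$ is positive and
antiferromagnetic.
\end{lemma}

\begin{proof}
Let $0\le W'\le B$. The kernel $(1-s)W+sW'$ is admissible for small $s>0$.
Bound its entropy term by convexity, divide by $s$ and let $s\to0$. This shows
that $W$ minimizes
\[
W'\mapsto\iint\big(W'\log W'-W'+(k\log m+3\gamma C_W)W'\big)
\]
over $0\le W'\le B$. The integrand is strictly convex in $W'$, with minimum at
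$m^{-k}\exp(-3\gamma C_W)\le B$. Hence
\begin{equation}\label{eq:EL}
\log W+k\log m+3\gamma C_W=0 .
\end{equation}

Now let $f$ be bounded with mean zero. Replace Lebesgue measure on the
vertices by $(1+\varepsilon f(x))\dd x$. For small $|\varepsilon|$, a change
of variables turns this weighted kernel into an element of
$\mathcal K(B,\tau_1)$. Its edge density is
$m+2\varepsilon\langle f,d_W\rangle+\varepsilon^2\langle f,Wf\rangle$. The
coefficient of $\varepsilon^2$ in $\Psi$ is therefore
\[
\iint W\big(\log W-1+k\log m+3\gamma C_W\big)(f\otimes f)
+\frac{2k}m\langle f,d_W\rangle^2
=\frac{2k}m\langle f,d_W\rangle^2-\langle f,Wf\rangle ,
\]
where we used \eqref{eq:EL}. This coefficient is nonnegative, and $2k\le1$, so
\eqref{eq:af} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Let $U$ be a minimizer and let $m=e(U)$. Then $m>0$, because small positive
constants do better than $0$. By Lemma~\ref{lem:second} with $k=0$, $B=1$ and
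$\tau_1=\infty$, the graphon $U$ is positive and antiferromagnetic. If
$\tau(U)\ge1$, comparison with the constant $m$ gives $D(U)=0$. Otherwise
$\tau(U)=1-\sigma^3$ for some $\sigma\in(0,1)$. Truncation at $1$ does not
increase $F+\gamma t$, so comparison with $mS_\sigma$ gives
$D(U)\le\phi(\sigma)$. Now apply Theorem~\ref{thm:af}.
\end{proof}

\subsection{Comparison with two block graphons}

From now on $k=\frac12$. The smallest value of $\Psi$ on the multiples of $W$
is $G_\gamma(D(W),\tau(W))$, where
\begin{equation}\label{eq:G}
G_\gamma(D,\tau)=\min_{m>0}\Big\{m\big(D+\tfrac32\log m-\tfrac32\big)
+\gamma\tau m^3\Big\}.
\end{equation}
This function is concave, and it is strictly increasing in $D$ and in $\tau$.
Let $v\ge0$ solve $v\exp(\frac43(D+v))=3\gamma\tau$. Then the minimum is
attained at $m=\exp(-\frac23(D+v))$, we have $v=3\gamma\tau m^2$, and
\begin{equation}\label{eq:Gvalue}
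G_\gamma(D,\tau)=-\big(\tfrac32+\tfrac23v\big)\exp\big(-\tfrac23(D+v)\big)<0 .
\end{equation}
The right side is increasing in $v$. Put
$g_\gamma(\sigma)=G_\gamma(\phi(\sigma),1-\sigma^3)$.

\begin{lemma}\label{lem:Omega}
Let $\sigma_0\in(0.96,1)$, and define $\gamma$ by
$3\gamma=\theta\exp(\frac43(\phi+\nu))$ at $\sigma_0$. Then $g_\gamma$ is
strictly decreasing on $[0.96,\sigma_0]$ and strictly increasing on
$[\sigma_0,1]$. At $\sigma_0$, the number $v$ in \eqref{eq:Gvalue} is
$\nu(\sigma_0)$.
\end{lemma}

\begin{proof}
With $m$ optimal in \eqref{eq:G}, we have
$g_\gamma'=m\sigma^2(\theta-3\gamma m^2)$. Now $\theta>3\gamma m^2$ holds
exactly when $\nu>v$, that is, when
$\Omega:=\log\theta+\frac43(\phi+\nu)$ exceeds $\log3\gamma$. So it remains to
show that $\Omega'>0$ on $[0.96,1)$.

Let $c=\cosh^2\xi=1/(1-\sigma^2)$. On this interval $\xi\ge\log7$ and
$c\ge625/49$. Also $c\ge3.36\,\xi^2$, since $(\cosh\xi)/\xi$ is increasing
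there. We have $\theta'/\theta=(c-2\xi/\sigma)/\xi>0$ and
$(\phi+\nu)'=\nu\theta'/\theta-2\xi$. Moreover
$\nu=(\xi/c)(\sigma^{-2}+(1+\sigma)^{-1})\ge3\xi/(2c)$. Hence
\begin{align*}
\xi\Omega'&=\Big(c-\frac{2\xi}\sigma\Big)\Big(1+\frac43\nu\Big)-\frac83\xi^2
\ge c-2\xi\Big(\frac1\sigma-1\Big)-\frac{4\xi^2}{\sigma c}-\frac83\xi^2\\
&\ge(3.36-0.05-0.33-2.67)\,\xi^2>0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\tau_1\in(0,1)\cup\{\infty\}$. Suppose that $\sigma_0$ minimizes
$g_\gamma$ on the set $\{\sigma\in[0,1):1-\sigma^3<\tau_1\}$. Suppose also
that $G_\gamma(D(W),\tau_1)>g_\gamma(\sigma_0)$ for every $W\ge0$ with
$\tau(W)=\tau_1$. Then every $W\ge0$ with $\tau(W)\le\tau_1$ satisfies
\[
G_\gamma(D(W),\tau(W))\ge g_\gamma(\sigma_0),
\]
and equality implies that $W$ is antiferromagnetic.
\end{proposition}

\begin{proof}
Take $B$ so large that $\mathcal K(B,\tau_1)$ contains the optimal multiples
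of $W$ and of $S_{\sigma_0}$. Let $W_1$ be any minimizer of $\Psi$ on this
set, and let $m=e(W_1)$. Then
\[
\tfrac32(m\log m-m)\le\Psi(W_1)\le g_\gamma(\sigma_0)<0 .
\]
So $m$ has a positive lower bound that does not depend on $B$, and we may
assume that $m^{-1/2}\le B$. The second hypothesis gives $\tau(W_1)<\tau_1$.
By Lemma~\ref{lem:second}, $W_1$ is positive and antiferromagnetic.

If $\tau(W_1)=1-\sigma^3$ with $\sigma\in(0,1)$, then $D(W_1)\ge\phi(\sigma)$
by Theorem~\ref{thm:af}, and so $\Psi(W_1)\ge g_\gamma(\sigma)$. If
$\tau(W_1)\ge1$, then $\tau_1=\infty$ and $\Psi(W_1)\ge g_\gamma(0)$. In both
cases the minimum of $\Psi$ equals $g_\gamma(\sigma_0)$. This proves the
inequality. If equality holds, a multiple of $W$ is itself such a minimizer
$W_1$.
\end{proof}

\section{Minimizers of the constrained problem}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:reduce}}

We use Lemma~\ref{lem:scale}(a) throughout, together with the identity
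\begin{equation}\label{eq:shift}
J_r(W)-J_{r'}(W)=\frac{\log(r/r')}{\kappa(W)} .
\end{equation}

(a) Let $\sigma_1=\sigma_{r_1}$ and $\tau_1=1-\sigma_1^3$. By assumption,
$S_{\sigma_1}$ minimizes $J_{r_1}$. In particular, $\tau(W)=\tau_1$ implies
$D(W)\ge\phi(\sigma_1)$.

Let $r<r_1$, and suppose that $J_r(W)\le J_r(S_{\sigma_r})$. By
Lemma~\ref{lem:blocks}, $J_r(W)<J_r(S_{\sigma_1})$. On the other hand,
$J_{r_1}(W)\ge J_{r_1}(S_{\sigma_1})$. So \eqref{eq:shift} gives
$\tau(W)=1-\sigma_0^3$ for some $\sigma_0\in(\sigma_1,1)$. Since
$J_r(W)\le J_r(S_{\sigma_r})\le J_r(S_{\sigma_0})$, we have
$D(W)\le\phi(\sigma_0)$.

Choose $\gamma$ as in Lemma~\ref{lem:Omega}. Since $\sigma_1>0.96$, that lemma
gives both hypotheses of Proposition~\ref{prop:compare}, and $W$ attains
equality there. So $W$ is antiferromagnetic. By Theorem~\ref{thm:af}, it is a
multiple of a relabeling of $S_{\sigma_0}$. Lemma~\ref{lem:blocks} then gives
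$\sigma_0=\sigma_r$.

(b) Let $r>r_2$, and suppose that $J_r(W)\le J_r(1)$. Since
$J_{r_2}(W)\ge J_{r_2}(1)$, \eqref{eq:shift} gives $\kappa(W)\ge1$. So $W$ is
constant by Lemma~\ref{lem:scale}(b).

(c) Let $U$ be a minimizer at $r$ with constant degree, and write
$N(W)=\iint(W\log W-W)$. With $c=r/t(W)^{1/3}$, we have
$rJ_r(W)=c\,(N(W)+e(W)\log c)$. This is a smooth function of $(N,e,t)$. Its
differential at $U$ is that of $N+\gamma t$, where
$\gamma=-\iint U\log U/(3r^3)\ge0$. The first part of the proof of
Lemma~\ref{lem:second} gives $\log U=-3\gamma C_U$. As $U\ne1$, we have
$\gamma>0$.

Now reweight the vertices by $1+\varepsilon f$, with $f$ bounded and of mean
zero. Put $y=\iint U(x,z)C_U(x,z)f(x)$. Because $d_U$ is constant, the
derivatives of $N$, $e$ and $t$ at $\varepsilon=0$ are $-6\gamma y$, $0$ and
$3y$. Stationarity gives $y=0$, so all three vanish. The coefficient of
$\varepsilon^2$ in $rJ_r$ is then that of $N+\gamma t$, namely
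$-\langle f,Uf\rangle$. Hence $U$ is antiferromagnetic.

If $\tau(U)\ge1$, then $U$ is constant by Lemma~\ref{lem:scale}(b). Otherwise
$\tau(U)=1-\sigma^3$ with $\sigma\in(0,1)$, and $J_r(U)\le J_r(S_\sigma)$
gives $D(U)\le\phi(\sigma)$. In either case Theorem~\ref{thm:af} shows that
$U$ is a relabeling of some $B_{a,b}$, and Lemma~\ref{lem:blocks} identifies
it. \qed

\subsection{Proof of Theorem~\ref{thm:ends}}

We verify the hypotheses of Theorem~\ref{thm:reduce}(a) and~(b) at two
explicit targets.

\medskip
\noindent\textbf{Step 1: a linear bound.} The function $\chi=\phi/\sigma^3$ is
convex on $(0,1]$, by its series, and $\chi'=(\sigma\xi-3\phi)/\sigma^4$. At
$\sigma=0.92$ we have $\sigma\xi<1.47$ and $3\phi>1.57$, so $\chi$ decreases
on $(0,0.92]$. By \eqref{eq:values}, $\chi(0.96)>0.672$ and
$0<\chi'(0.96)<0.1$. Hence $\chi>0.668$ on $[0.92,1]$. It follows that
$\phi(\sigma)\ge\frac23\sigma^3$ on $[0,1]$, and so
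\begin{equation}\label{eq:concave}
g_\gamma(\sigma)\ge G_\gamma\big(\tfrac23\sigma^3,1-\sigma^3\big).
\end{equation}
The right side is a concave function of $\sigma^3$.

\medskip
\noindent\textbf{Step 2: two global minima of $g_\gamma$.} In \emph{Case A},
let $\sigma_0=0$, $\nu_0=\log4$ and $3\gamma=\nu_0\exp(\frac43\nu_0)$. By
\eqref{eq:Gvalue},
\[
g_\gamma(0)=-4^{-2/3}\big(\tfrac32+\tfrac23\log4\big)<-0.9620,\qquad
G_\gamma\big(\tfrac23,0\big)=-\tfrac32\exp\big(-\tfrac49\big)>-0.9618 .
\]
So \eqref{eq:concave} shows that $\sigma_0$ minimizes $g_\gamma$ on $[0,1]$.

In \emph{Case B}, let $\sigma_0=\tanh4$ and $\nu_0=\nu(\sigma_0)$, and take
$\gamma$ as in Lemma~\ref{lem:Omega}. At $\sigma_0$ we have
\[
\kappa>0.1262,\qquad \nu_0<0.01,\qquad 0.698<\phi+\nu_0<0.699,\qquad
3\gamma>10 .
\]
By that lemma, $\sigma_0$ minimizes $g_\gamma$ on $[0.96,1]$. In particular
$g_\gamma(\sigma_0)\le g_\gamma(1)=-\frac32\,2^{-2/3}<-0.944$. On $[0,0.96]$
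we bound the right side of \eqref{eq:concave} by its values at the endpoints,
which are at least $G_\gamma(0,1)$ and $G_\gamma(0.589,0.115)$. The
corresponding numbers $v$ in \eqref{eq:Gvalue} exceed $1.44$ and $0.3$. Hence
\[
G_\gamma(0,1)>-2.46\exp(-0.96)>-0.942,\qquad
G_\gamma(0.589,0.115)>-1.7\exp(-0.592)>-0.942 .
\]
So again $\sigma_0$ minimizes $g_\gamma$ on $[0,1]$.

In both cases, Proposition~\ref{prop:compare} with $\tau_1=\infty$ gives
\begin{equation}\label{eq:global}
G_\gamma(D(W),\tau(W))\ge g_\gamma(\sigma_0)\qquad\text{for every }W\ge0
\text{ with }e(W)>0 .
\end{equation}

\noindent\textbf{Step 3: back to the constrained problem.} Let $D_0$ and
$\kappa_0$ be the values of $D$ and $\kappa$ at $S_{\sigma_0}$, and put
$r=\kappa_0\exp(-D_0-\nu_0)$. In Case A, $r=1/4$. In Case B we have
$\sigma_0=\sigma_r$ and $1/16<r<r_*$. We claim that $S_{\sigma_0}$ minimizes
$J_r$.

Suppose instead that $J_r(W)<J_r(S_{\sigma_0})$. With $u=\kappa(W)/\kappa_0$,
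this reads
\begin{equation}\label{eq:bad}
D(W)-D_0<\log u+(1+\nu_0)(1-u).
\end{equation}
In Case A, Lemma~\ref{lem:scale}(b) gives $u<1$. In Case B, \eqref{eq:bad} and
$D(W)-D_0>-1$ give $u<4$. Put $z=3/(1+2u)$ and $y=uz$, so that $z=3-2y$. Then
$y<1$ in Case A and $y<\frac43$ in Case B.

Let $m_0$ be optimal in \eqref{eq:G} for $S_{\sigma_0}$, so that
\[
\tfrac32\log m_0=-D_0-\nu_0,\qquad 3\gamma\kappa_0^3m_0^2=\nu_0,\qquad
g_\gamma(\sigma_0)=-m_0\big(\tfrac32+\tfrac23\nu_0\big).
\]
Test \eqref{eq:G} for $W$ at $m=m_0z$. Using \eqref{eq:bad}, and then
$\log(y^2z)\le y^2z-1=-(1-y)^2(1+2y)$, we get
\begin{align*}
\frac{G_\gamma(D(W),\tau(W))-g_\gamma(\sigma_0)}{m_0}
&<\frac z2\log(y^2z)+\frac{\nu_0}3(1-y)^2(y+2)\\
&\le(1-y)^2\Big(\frac{\nu_0(y+2)}3-\frac{(3-2y)(1+2y)}2\Big).
\end{align*}
If $y\le1$, then since $\nu_0\le\frac32$ the last factor is at most
$\frac12(4y+1)(y-1)\le0$. If $1<y<\frac43$, then we are in Case B, so
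$\nu_0\le\frac12$ and the last factor is at most
$\frac{10}{18}-\frac{11}{18}<0$. This contradicts \eqref{eq:global} and proves
the claim.

Thus $V(1/4)=h(1/4)$, and $V(r_1)=\Vbal(r_1)$ for some $r_1\in(1/16,r_*)$.
Theorem~\ref{thm:reduce}(a) and~(b) complete the proof. \qed

\section{Open problems}

\noindent\textbf{The threshold.} Is there a short proof that minimizers at
$r_*$ have constant degree? By Theorem~\ref{thm:reduce}, this would complete a
proof of Theorem~\ref{thm:HL} by hand. Our method stops because, for the value
of $\gamma$ that corresponds to $B_{r_*}$, the global minimum of $\Psi$ is
attained elsewhere. One would like to take $k>\frac12$, but the second
variation then allows a second positive eigenvalue, which is tied to the
fluctuations of the degree. Step~1 in the proof of Theorem~\ref{thm:af} does
not apply to such kernels.

\medskip
\noindent\textbf{General kernels.} For which $\sigma$ does
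Theorem~\ref{thm:af} hold without the antiferromagnetic hypothesis? The three
block graphons studied numerically by DiCarlo and Sadun~\cite{DS25} suggest
that the hypothesis is needed when $\sigma$ is small.

\begin{thebibliography}{SSSZ20}

\bibitem[CY24]{CY24}
T.-W. Chao and H.-H. H. Yu, \emph{When entropy meets Tur\'an: new proofs and a
hypergraph Tur\'an theorem}, arXiv:2412.08075 (2024).

\bibitem[Chi26]{Chi26}
B. Chin, \emph{A first order phase transition for lower tails in sparse random
graphs}, arXiv:2610.27457 (2026).

\bibitem[DS25]{DS25}
W. DiCarlo and L. Sadun, \emph{Tripodal structure in undersaturated random
graphs}, arXiv:2508.16797 (2025).

\bibitem[HL26]{HL26}
D. Huang and S. Li, \emph{The lower tail of triangle counts in sparse random
graphs}, arXiv:2610.32879 (2026).

\bibitem[KS23]{KS23}
G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab.
\textbf{51} (2023), 665--698.

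\bibitem[KP26]{KP26}
M. Kwan and H. T. Pham, \emph{Nonlinear lower-tail large deviations at
criticality}, arXiv:2610.10233 (2026).

\bibitem[LOS25]{LOS25}
J. Lee, J. Oh and J. Seo, \emph{Counting homomorphisms in antiferromagnetic
graphs via Lorentzian polynomials}, arXiv:2506.13659 (2025).

\bibitem[Lov12]{Lov12}
L. Lov\'asz, \emph{Large networks and graph limits}, American Mathematical
Society, 2012.

\bibitem[MS65]{MS65}
T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a
theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem[RS15]{RS15}
C. Radin and L. Sadun, \emph{Singularities in the entropy of asymptotically
large simple graphs}, J. Stat. Phys. \textbf{158} (2015), 853--865.

\bibitem[SSSZ20]{SSSZ20}
A. Sah, M. Sawhney, D. Stoner and Y. Zhao, \emph{A reverse Sidorenko
inequality}, Invent. Math. \textbf{221} (2020), 665--711.

\bibitem[Zha17]{Zha17}
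Y. Zhao, \emph{On the lower tail variational problem for random graphs},
Combin. Probab. Comput. \textbf{26} (2017), 301--320.

\end{thebibliography}

\end{document}
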